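\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\muT}{\mu^{\cT}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Kst}{K_{\mathrm{st}}}
\newcommand{\Kpar}{K_{\mathrm{par}}}
\newcommand{\ts}{\widetilde{s}}
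\newcommand{\tz}{\widetilde{z}}
\newcommand{\te}{\widetilde{\epsilon}}

\title[A Hecke algebra with a non-trivial two-cocycle]
{A short proof that a depth-zero principal-series Hecke algebra has a non-trivial two-cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adler, Fintzen, and Ohara have exhibited a depth-zero principal-series type whose Hecke algebra is a group algebra twisted by a non-trivial $2$-cocycle. We deduce their theorem directly from the Iwahori--Bruhat decomposition of $\SL_2$. Conjugation by one torus element acts on the Hecke algebra by the parity of the length. This sign both forces the quadratic relations to be those of a group and makes the cocycle non-trivial.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field. When a Bernstein block of $G$ has a type $(K,\rho)$ in the sense of Bushnell and Kutzko \cite{BK}, its representations can be studied as modules over the Hecke algebra $\cH(G,(K,\rho))$. For types of depth zero, these algebras were determined by Morris \cite{Morris} when $K$ is a parahoric subgroup, and by Adler, Fintzen, Mishra, and Ohara \cite{AFMO1} in general. The double cosets that support the algebra are indexed by a group $W=\Omega\ltimes\Waff$, where $\Waff$ is an affine Weyl group, and
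\begin{equation}
\label{eq:general}
\cH(G,(K,\rho))\simeq \bC[\Omega,\muT]\ltimes\cH(\Waff,(q_r)).
\end{equation}
Here the $q_r$ are parameters attached to the simple reflections, and $\muT$ is a $2$-cocycle attached to a family $\cT$ of intertwining operators.

The cocycle had been expected to be trivial whenever $\rho$ is a character. Adler, Fintzen, and Ohara \cite{AFO} showed that it need not be. They start from an example of Kutzko for $\SL_8$, recorded in \cite[\S4]{Roche02} and \cite[\S11.8]{GR}, and extract from it a depth-zero principal-series type of a quasi-split twisted Levi subgroup. The type comes in two versions, according as $K$ is the stabilizer of a point of the building or the parahoric subgroup at that point. Their main result \cite[Corollary~3.9]{AFO} is that in both versions
\[
\cH(G,(K,\rho))\simeq\bC[W,\muT],\qquad\text{with $\muT$ non-trivial.}
\]
Their proof finds the quadratic relations by an explicit convolution, concludes that $\Waff$ is trivial, and then applies the general theorem \eqref{eq:general}. Aubert and Plymen \cite{AP} have since used this result to write down the cocycle and to classify the simple modules.

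This note gives another proof, for both versions and for every family $\cT$ (Theorem~\ref{thm:main}). It is simpler in two respects.
\begin{enumerate}[(a)]
\item
The two halves of the result come from one observation. The commutator that detects the cocycle in \cite{AFO} shows that multiplication by $(-1)^{\text{length}}$ is an automorphism of the Hecke algebra. The square of an odd element is even, so the quadratic relations have no linear term. No character sum has to be found or evaluated.
\item
The general theory behind \eqref{eq:general} is not needed. The only result that the proof quotes is the Iwahori--Bruhat decomposition of $\SL_2$, and the isomorphism is given by a formula.
\end{enumerate}
We also recover the structure of $W$ (Lemma~\ref{lem:bruhat}) and the equality $W=\Omega$ (Corollary~\ref{cor:omega}). In \S\ref{sec:comparison} we say which ingredients are taken from earlier work.

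\subsection*{Notation}
Let $F$ be a non-archimedean local field whose residue field $\ff$ has order $q\equiv1\pmod 4$, and let $\sgn$ be the character of $\ff^\times$ of order two. For a finite, totally ramified extension $E/F$, we write $\cO_E$ for the ring of integers, $\fp_E$ for its maximal ideal, and $\bar x\in\ff$ for the reduction of $x\in\cO_E$. The norm $\Nm_{E/F}(x)$ then reduces to $\bar x^{[E:F]}$. Commutators are $[g,h]=ghg^{-1}h^{-1}$.

If $\rho$ is a smooth character of a compact, open subgroup $K$ of $G$, then $\cH(G,(K,\rho))$ consists of the compactly supported functions $f\colon G\to\bC$ with $f(kgk')=\rho(k)f(g)\rho(k')$ for $k,k'\in K$. The product is
\[
(f*f')(g)=\sum_{h\in G/K}f(h)f'(h^{-1}g).
\]
For a $2$-cocycle $\mu\colon W\times W\to\bC^\times$, the algebra $\bC[W,\mu]$ has a basis $\{b_w\}_{w\in W}$ with $b_vb_w=\mu(v,w)b_{vw}$. We call $\mu$ \emph{non-trivial} if it is not a coboundary.

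\section{The example}

We recall the depth-zero data of \cite[\S2]{AFO}. The objects called $G^0(F)$, $M^0(F)$, $K^0$, and $\rho^0$ there are called $G$, $M$, $K$, and $\rho$ here.

Choose a uniformizer $\varpi_F$ of $F$ and a root of unity $\zeta\in F$ of order $q-1$. Let $E_2=F(\varpi_2)$ and $E_4=F(\varpi_4)$, where $\varpi_2^2=-\varpi_F$ and $\varpi_4^4=-\zeta\varpi_F$. These extensions are totally ramified, and
\begin{equation}
\label{eq:norms}
\Nm_{E_2/F}(\varpi_2)=\varpi_F,\qquad \Nm_{E_4/F}(\varpi_4)=\zeta\varpi_F.
\end{equation}
The group of the example is
\[
G=\bigl\{(g,u)\in\GL_2(E_2)\times E_4^\times \bigm| \Nm_{E_2/F}(\det g)\,\Nm_{E_4/F}(u)=1\bigr\}.
\]
By the entries of $(g,u)$ we mean those of $g$. The diagonal elements form a maximal torus $M$, whose normalizer $N$ consists of the diagonal and the antidiagonal elements. We abbreviate $(\diag(x,y),u)$ to $(x,y,u)$.

Let $I\subset\GL_2(\cO_{E_2})$ be the group of matrices that are upper triangular modulo $\fp_{E_2}$. The point stabilizer and the parahoric subgroup mentioned in the introduction are
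\[
\Kst=(I\times\cO_{E_4}^\times)\cap G
\qquad\text{and}\qquad
\Kpar=\bigl\{(g,u)\in\Kst\bigm|\overline{\det g}\cdot\bar u^2=1\bigr\}.
\]
Throughout, $K$ is either of these groups, and $K_M=K\cap M=K\cap N$, a normal subgroup of $N$. The character $\rho$ of $K$ is
\[
\rho\bigl(\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr),u\bigr)=\sgn(\bar d).
\]
In \cite{AFO} this value is written $\eta(\Nm_{E_2/F}(d))$, where $\eta|_{\cO_F^\times}$ is inflated from a character of $\ff^\times$ of order four. The two agree because the norm of $d$ reduces to $\bar d^2$. We put $\cH=\cH(G,(K,\rho))$.

We will compare $G$ with its normal subgroup $S=\SL_2(E_2)\times\{1\}$. For both choices of $K$, the group $J=K\cap S$ is the standard Iwahori subgroup of $S$. Following \cite[\S3]{AFO}, put
\begin{align*}
\ts&=\bigl(\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr),1\bigr),
&
\tz&=(\zeta\varpi_2,\varpi_2,\varpi_4^{-2}),
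\\
\ts'&=\Bigl(\Bigl(\begin{smallmatrix}0&\varpi_2^{-1}\\-\varpi_2&0\end{smallmatrix}\Bigr),1\Bigr),
&
\te&=(-1,1,1).
\end{align*}
These elements lie in $N$; for $\tz$, use \eqref{eq:norms}. Define a subgroup $A$ of $M$ by
\[
A=\begin{cases}
\langle\tz\rangle\simeq\bZ&\text{if }K=\Kst,\\
\langle\tz,\te\rangle\simeq\bZ\times\bZ/2\bZ&\text{if }K=\Kpar.
\end{cases}
\]
Conjugation by an element of $A$ only multiplies the off-diagonal entries by units. Hence $A$ normalizes $J$, $K$, and $\rho$.

All of the arithmetic that we need is in the following lemma.

\begin{lemma}
\label{lem:arith}
\leavevmode
\begin{enumerate}[(a)]
\item We have $K=JK_M$ and $G=\bigsqcup_{t\in A}StK$.
\item The diagonal entries $a,d$ of any element of $K$ satisfy $\sgn(\bar a)=\sgn(\bar d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The homomorphism $\pi\colon(g,u)\mapsto(\det g,u)$ on $G$ has kernel $S$. Let $D\subset E_2^\times\times E_4^\times$ be its image, and let $D_0\subset D$ consist of the pairs of units. The section $(x,y)\mapsto(x,1,y)$ of $\pi$ maps $D_0$ into $\Kst$ and $\pi(K)$ into $K_M$. Therefore $\pi(\Kst)=D_0$ and $K=JK_M$.

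By \eqref{eq:norms}, every element of $D$ has the form $(\varpi_2^{j}x,\varpi_4^{-j}y)$ with $j\in\bZ$ and with units $x,y$ such that
\begin{equation}
\label{eq:residue}
(\bar x\bar y^2)^2=\bar\zeta^{\,j}.
\end{equation}
Since $\bar\zeta$ is not a square, $j$ is even. As $\pi(\tz)$ has $j=2$, we get $D=D_0\times\langle\pi(\tz)\rangle$. On $D_0$, the character $(x,y)\mapsto\bar x\bar y^2$ takes values in $\{\pm1\}$ by \eqref{eq:residue}. Its kernel is $\pi(\Kpar)$, and its value at $\pi(\te)$ is $-1$. Thus in both cases $A$ maps bijectively onto $D/\pi(K)$, which proves (a).

For an element $(g,u)$ of $K$, we have just seen that $\bar a\bar d=\overline{\det g}=\pm\bar u^{-2}$. This is a square because $q\equiv1\pmod4$, which proves (b).
\end{proof}

\section{Structure of the Hecke algebra}

We use the following classical facts about $\SL_2$ over a local field with residue field of order $q$; see \cite[\S2]{IM} and \cite[Chapter~II, \S1]{Serre}. The group $W_S=(N\cap S)/(N\cap J)$ is infinite dihedral, and the images $s,s'$ of $\ts,\ts'$ are Coxeter generators. If $\ell$ is the corresponding length function, then
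\begin{equation}
\label{eq:IM}
S=\bigsqcup_{w\in W_S}JwJ,\qquad |JwJ/J|=q^{\ell(w)},\qquad JrJrJ\subset J\cup JrJ
\end{equation}
for $w\in W_S$ and $r\in\{s,s'\}$. We first carry these facts over to $G$ and the group $W=N/K_M$.

\begin{lemma}
\label{lem:bruhat}
Multiplication gives an isomorphism $W_S\times A\simeq W$. If we put $\ell(wt)=\ell(w)$ for $w\in W_S$ and $t\in A$, then
\[
G=\bigsqcup_{w\in W}KwK,\qquad |KwK/K|=q^{\ell(w)},\qquad KrKrK\subset K\cup KrK
\]
for $w\in W$ and $r\in\{s,s'\}$.
\end{lemma}

\begin{proof}
For $t=(x,y,u)\in A$ and $n\in N$, we have
\begin{equation}
\label{eq:comm}
[t,n]=\begin{cases}1&\text{if $n$ is diagonal,}\\ (x/y,\,y/x,\,1)&\text{if $n$ is antidiagonal.}\end{cases}
\end{equation}
This lies in $K_M$, so $W_S\times A\to W$ is a homomorphism. It is surjective because $G=SAK_M$ by Lemma~\ref{lem:arith}(a), and hence $N=(N\cap S)AK_M$.

Since $A$ normalizes $K$, Lemma~\ref{lem:arith}(a) also shows that $(gJ,t)\mapsto gtK$ is a bijection $S/J\times A\to G/K$. For $n\in N$, we have $KnK=JK_MnK=JnK$. The bijection therefore carries $(JwJ/J)\times\{t\}$ onto $KwtK/K$. Now \eqref{eq:IM} gives the injectivity of $W_S\times A\to W$ and the first two formulas. Finally, $KrKrK=JrJrK\subset K\cup KrK$.
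\end{proof}

We also regard $\ell$ as a function on $N$. It is even on the diagonal elements and odd on the antidiagonal ones.

Conjugation by $n\in N$ either fixes or exchanges the two diagonal entries of a matrix. Thus Lemma~\ref{lem:arith}(b) gives
\[
\rho(nkn^{-1})=\rho(k)\qquad\text{for all }k\in K\cap n^{-1}Kn.
\]
In particular, all of $N$ normalizes $\rho|_{K_M}$, so $W$ is the group denoted $W(\rho_{M^0})$ in \cite{AFO}. It also follows that there is a unique $\varphi_n\in\cH$ with support $KnK$ and
\[
\varphi_n(n)=q^{-\ell(n)/2}.
\]
The function $\varphi_1$ is the identity of $\cH$, and
\begin{equation}
\label{eq:scale}
\varphi_{kn}=\rho(k)^{-1}\varphi_n\qquad(k\in K_M).
\end{equation}
By Lemma~\ref{lem:bruhat}, the $\varphi_n$ form a basis of $\cH$ as $n$ runs over representatives for $W$. The next lemma is the key to the proof.

\begin{lemma}
\label{lem:sign}
There is an automorphism $\theta$ of the algebra $\cH$ such that $\theta(\varphi_n)=(-1)^{\ell(n)}\varphi_n$ for all $n\in N$.
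\end{lemma}

\begin{proof}
Since $\tz$ normalizes $K$ and $\rho$, the formula $\theta(f)(g)=f(\tz^{-1}g\tz)$ defines an automorphism of $\cH$, and $\theta(\varphi_n)=\varphi_{\tz n\tz^{-1}}$. By \eqref{eq:comm}, the commutator $[\tz,n]$ is $1$ if $\ell(n)$ is even and $(\zeta,\zeta^{-1},1)$ if $\ell(n)$ is odd. As $\sgn(\bar\zeta)=-1$, equation \eqref{eq:scale} gives
\begin{equation}
\label{eq:sign}
\varphi_{\tz n\tz^{-1}}=\rho([\tz,n])^{-1}\varphi_n=(-1)^{\ell(n)}\varphi_n,
\end{equation}
as required.
\end{proof}

\begin{proposition}
\label{prop:mult}
We have $\varphi_m*\varphi_n=\varphi_{mn}$ for all $m,n\in N$.
\end{proposition}

\begin{proof}
Suppose first that $\ell(mn)=\ell(m)+\ell(n)$. Write $KmK=\bigsqcup_ix_iK$ and $KnK=\bigsqcup_jy_jK$, with $x_1=m$ and $y_1=n$. The set $KmKnK=\bigcup_{i,j}x_iy_jK$ contains $KmnK$, which by Lemma~\ref{lem:bruhat} has exactly as many cosets as there are pairs $(i,j)$. Hence the two sets are equal and the cosets $x_iy_jK$ are distinct. So $\varphi_m*\varphi_n$ is supported on $KmnK$, and only $i=1$ contributes to its value $\sum_i\varphi_m(x_i)\varphi_n(x_i^{-1}mn)$ at $mn$. That value is $q^{-\ell(mn)/2}$, and the formula holds in this case.

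Next let $r\in\{\ts,\ts'\}$. By Lemma~\ref{lem:bruhat},
\[
\varphi_r*\varphi_{r^{-1}}=\alpha\varphi_1+\beta\varphi_r
\]
for some $\alpha,\beta\in\bC$. The automorphism $\theta$ fixes the left side and $\varphi_1$, and it negates $\varphi_r$. Hence $\beta=0$. Evaluating at $1$, we find
\[
\alpha=\sum_{h\in KrK/K}\varphi_r(h)\varphi_{r^{-1}}(h^{-1})=q\cdot q^{-1}=1.
\]
It follows that $\varphi_r*\varphi_n=\varphi_{rn}$ for every $n\in N$. Indeed, if $\ell(rn)=\ell(n)+1$, this is the first case. Otherwise $\ell(rn)=\ell(n)-1$, so the first case gives $\varphi_n=\varphi_{r^{-1}}*\varphi_{rn}$, and we multiply by $\varphi_r$ on the left.

The set of $m\in N$ for which the formula holds for all $n$ is closed under multiplication. It contains $\ts$, $\ts'$, and all elements of length zero, so it is $N$.
\end{proof}

We now recall the cocycle $\muT$ of \cite[Notation~3.6.1]{AFMO1}. As $\rho$ is a character, a family of intertwining operators is a family $\cT=\{T_n\}_{n\in N}$ of non-zero scalars with $T_1=1$ and $T_{kn}=\rho(k)T_n$ for $k\in K_M$. Its cocycle is defined by
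\[
T_mT_n=\muT(mK_M,nK_M)\,T_{mn}.
\]
We impose no further normalization on $\cT$.

\begin{theorem}
\label{thm:main}
Let $K=\Kst$ or $K=\Kpar$, and let $\cT$ be any family as above. Then $b_{nK_M}\mapsto T_n\varphi_n$ defines an isomorphism of algebras
\[
\bC[W,\muT]\stackrel{\sim}{\longrightarrow}\cH(G,(K,\rho)),
\]
and the $2$-cocycle $\muT$ is not a coboundary.
\end{theorem}

\begin{proof}
By \eqref{eq:scale}, the element $T_n\varphi_n$ depends only on $nK_M$. The map sends a basis to a basis, and it is multiplicative by Proposition~\ref{prop:mult}.

By Proposition~\ref{prop:mult} and \eqref{eq:sign}, the elements $\varphi_{\tz}$ and $\varphi_{\ts}$ are invertible and anticommute. Hence $\cH$ has no one-dimensional module. If $\muT$ were a coboundary, then $\cH$ would be isomorphic to $\bC[W]$, which has the trivial module.
\end{proof}

This completes the proof of the main result. It remains to express it in terms of the groups $\Omega$ and $\Waff$. These are defined in \cite{AFMO1}, so for this purpose alone we quote the following from \cite[Theorem~5.3.6]{AFMO1}. We have $W=\Omega\ltimes\Waff$, the group $\Waff$ is generated by its simple reflections, and for each simple reflection $r$ there is a non-zero $\Phi\in\cH$ supported on $KrK$ with $\Phi*\Phi=(q_r-1)\Phi+q_r\varphi_1$, where $q_r\neq1$.

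\begin{corollary}
\label{cor:omega}
The group $\Waff$ is trivial, and $\Omega=W$.
\end{corollary}

\begin{proof}
If $r\in W$ has order two and $\Phi\in\cH$ is supported on $KrK$, then $\Phi*\Phi\in\bC\varphi_1$ by Proposition~\ref{prop:mult}. So $\Waff$ has no simple reflections.
\end{proof}

\begin{remark}
No other presentation of the form \eqref{eq:general} can remove the cocycle. An untwisted algebra $\bC[\Omega']\ltimes\cH(\Waff',(q'_r))$ has a one-dimensional module, on which $\Omega'$ acts trivially and the generator attached to $r$ acts by $q'_r$. We saw that $\cH$ has none.
\end{remark}

\section{Comparison with earlier work}
\label{sec:comparison}

The description of $W$ in Lemma~\ref{lem:bruhat}, Corollary~\ref{cor:omega}, and Theorem~\ref{thm:main} are, respectively, Proposition~3.4, Proposition~3.8, and Corollary~3.9 of \cite{AFO}. We have also taken from that paper the elements $\ts,\ts',\tz,\te$ and the idea of detecting the cocycle by the commutator of $\ts$ and $\tz$ \cite[Lemma~3.5]{AFO}. The observation that $\bar a\bar d$ is a square appears in \cite[Remark~2.2]{AFO}, where it serves to show that a quadratic twist is trivial. The same paper identifies $\cH$, by means of \cite{AFMO2}, with the Hecke algebra of Kutzko's type for $\SL_8$. That identification is independent of the computation of $\cH$, and we have neither used nor reproved it.

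The proof in \cite{AFO} calls on \cite{AFMO1} both for the support of $\cH$ and for the final isomorphism. In between, it finds the linear term of each quadratic relation by choosing coset representatives, factoring the resulting matrices, and summing a character of $\ff^\times$. The commutator plays no part in that calculation. What is new here is that the commutator makes the calculation unnecessary. The automorphism $\theta$ is the substitution $x\mapsto\zeta x$ that shows the character sum to vanish, but applied to the algebra itself, so the sum never has to be written down and both reflections are treated together. The rest of Proposition~\ref{prop:mult} is the standard coset count and induction from the theory of Iwahori--Hecke algebras \cite{IM}. Indexing the functions $\varphi_n$ by lifts of Weyl group elements is familiar from the pro-$p$ Iwahori--Hecke algebra \cite{Vigneras}. For $\SL_2$ itself, the degeneration of the quadratic relations for the character $\sgn$ is well known; see \cite{Morris,Roche98}.

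The anticommutation relation goes back to Goldberg and Roche \cite[\S11.8]{GR}, in the setting of $\SL_8$. For $K=\Kst$, Aubert and Plymen \cite[\S\S4--6]{AP} derive it from the theorem of \cite{AFO}, and they observe that it rules out one-dimensional modules. They also show that the Weyl group acts freely on the Bernstein torus. Since the reflection subgroup in Solleveld's presentation always has a fixed point on that torus \cite[\S1]{Solleveld}, this freeness is a counterpart, within the general theory, of our use of Lemma~\ref{lem:sign}. In the argument above, the sign is obtained before any product in $\cH$ has been computed, and the structure of $\cH$ follows from it.

\end{document}
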